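\documentclass[envcountsame,runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\pause}{\mathtt{p}}
\newcommand{\PSpace}{\textsc{PSpace}}
\newcommand{\ExpSpace}{\textsc{ExpSpace}}

\title{Determinization and Safety of Limit-Average Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Nondeterministic limit-average automata specify long-run performance, but monitoring and synthesis call for deterministic ones, which need not exist.
We prove that it is decidable whether a limit-average automaton has a deterministic equivalent.
The proof replaces the limit average by a bound on the lag of runs, and reduces the question to the determinization of min-plus automata on finite words, which was recently shown decidable.
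We then prove that both determinization problems are \ExpSpace-hard.
For min-plus automata, this improves the known \PSpace{} lower bound.
The same construction shows that it is undecidable whether a limit-average automaton can be approximated arbitrarily well by deterministic ones.
Finally, we prove that deciding the safety of a limit-average automaton is \PSpace-complete, which closes a gap between \PSpace{} and \ExpSpace.
\end{abstract}

\section{Introduction}

A limit-average automaton maps an infinite trace to the best long-run average weight among its runs~\cite{CDH}.
Nondeterminism lets it choose with hindsight, and this has a price.
Inclusion between such automata is undecidable~\cite{DDGRT}, although it takes only polynomial time when the specification is deterministic~\cite{CDH}.
Some limit-average automata have a deterministic equivalent and others do not.
We ask whether one can tell which.

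We take the notions of quantitative safety and safety closure from Henzinger, Mazzocchi, and Sara\c{c}~\cite{HMS}.
They imagine a \emph{ghost monitor} that reads a trace and keeps the values that are still possible.
A property is safe if every false lower bound on its value is refuted by a finite prefix.
They show that the safe properties are the infima over prefixes, and they use K\"onig's lemma to turn the ghost monitor into a finite-state approximate monitor when its predictions draw close together.
Limit averages are rarely safe, so these results do not apply to them directly.
We record how far each run \emph{lags} behind the best run on the prefix read so far.
Keeping the lag small is a safety property, and bounded lags fit into finitely many states.
We show that, within a component of the subset construction, agreeing with a deterministic automaton in the limit forces this safety property on the optimal runs.

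Three examples show what can happen.
Suppose that $a$ and $b$ are jobs that only the first, respectively the second, of two servers can handle, and that $\pause$ is a pause.
One server is active at a time, and it earns~$1$ for each job it handles.
In the property \textsf{Fee}, the active server may be changed for a fixed price.
Lags are then bounded, and \textsf{Fee} is determinizable.
In \textsf{Fixed}, the server is chosen once and for all.
Lags grow linearly, and deterministic automata cannot approximate \textsf{Fixed} arbitrarily well.
In \textsf{Pause}, the server may be changed between two jobs, for a price equal to the length of the pause between them.
Lags are unbounded but grow slowly, and \textsf{Pause} is approximable to every precision without being determinizable.
Our lower bounds come from letting a second automaton set the price of a change.

We obtain four results, each for both the lower and the upper limit average.
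First, determinizability is decidable; as far as we know, this was open.
Here we use, as a black box, the theorem of Almagor, Arbel, and Sheinvald that determinizability of min-plus automata is decidable~\cite{AAS1}.
Second, safety is \PSpace-complete, where the known bounds were \PSpace-hardness and membership in \ExpSpace~\cite{BHMS}.
Third, determinizability is \ExpSpace-hard, both for limit-average and for min-plus automata.
The best earlier lower bound that we know for the min-plus problem is \PSpace.
Fourth, approximability by deterministic automata is undecidable.

\paragraph*{\bf Overview.}
In Section~2, we define the automata and their properties.
In Section~3, we characterize and decide determinizability.
In Section~4, we apply the same lemmas to the safety closure.
In Section~5, we build small automata with doubly exponential lags and prove \ExpSpace-hardness.
In Section~6, we treat approximation.
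Section~7 lists what remains open.

\paragraph*{\bf Related Work.}
Limit-average automata cannot always be determinized~\cite{CDH}, not even approximately~\cite{BH}.
These works do not give a test for a given automaton.
On finite words, determinizability of min-plus automata was decided for unambiguous automata~\cite{Mohri}, later for polynomially ambiguous ones~\cite{KL}, and recently in general~\cite{AAS1}, with an upper bound in the fast-growing hierarchy~\cite{AAS2}.
Determinization by discarding runs that lag too far is standard in this literature; see~\cite{FJLPR,AAS1}.
For discounted-sum automata with integral discount factors, determinizability is decidable~\cite{AD}.

Safety of quantitative automata was studied by Boker, Henzinger, Mazzocchi, and Sara\c{c}~\cite{BHMS}.
They decide whether a limit-average automaton is constant by reweighting it into a distance automaton, and we borrow that step.
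Their safety test first determinizes the safety closure, which costs an exponential that we avoid.

Checking counter machines with weighted runs follows~\cite{ABK,DDGRT}, and reaching doubly exponential values by repeated squaring follows Lipton~\cite{Lipton}.
Such checkers are usually far from determinizable.
Our contribution is a way to make them determinizable while preserving the computations of interest.

\section{Limit-Average Automata}

We write $u,v,z$ for finite traces and $w$ for infinite traces over a finite alphabet.
An \emph{automaton} $\A$ has a finite set $Q$ of states, a nonempty set $I \subseteq Q$ of initial states, and transitions labeled with letters and rational weights.
It is \emph{total} if every state has a transition on every letter.
It is \emph{deterministic} if $|I|=1$ and every state has at most one transition on each letter.
A \emph{run} is a path from an initial state, and its \emph{weight} is the sum of its transition weights.
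We write $\delta(S,u)$ for the set of states reached from $S \subseteq Q$ on $u$.

Fix $\ell \in \{\liminf,\limsup\}$ for the whole paper.
The \emph{value} of an infinite run is obtained by applying $\ell$ to the average weights of its prefixes.

\begin{definition}[Properties of an automaton]
For a finite trace $u$, let $\pi_\A(u)$ be the largest weight of a run on $u$.
For an infinite trace $w$, let $\varPhi_\A(w)$ be the supremum of the values of the runs on $w$.
Both are $-\infty$ if there is no run.
\end{definition}

We write $\pi_S$ and $\varPhi_S$ when the initial set is replaced by $S$.
Since values ignore prefixes, and by considering the best reachable cycle in the product of $\A$ with a lasso, we have for nonempty $v$
\begin{equation}\label{eq:basic}
\varPhi_\A(uw) = \varPhi_{\delta(I,u)}(w)
\qquad\text{and}\qquad
\varPhi_\A(uv^\omega) = \lim_{j\to\infty} \frac{\pi_\A(uv^j)}{j|v|}.
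\end{equation}
Two functions are \emph{$K$-close} if they equal $-\infty$ on the same arguments and differ by at most $K$ elsewhere.
They are \emph{close} if they are $K$-close for some $K$.

\begin{definition}[Determinizability]
An automaton $\A$ is \emph{determinizable} iff $\varPhi_\A=\varPhi_\D$ for some deterministic $\D$.
It is \emph{approximable} iff for every $\varepsilon>0$ there is a deterministic $\D$ such that $\varPhi_\A$ and $\varPhi_\D$ are $\varepsilon$-close.
A function on finite traces is \emph{sequential} iff it equals $\pi_\D$ for some deterministic $\D$.
\end{definition}

After negating and scaling the weights, asking whether $\pi_\A$ is sequential is the determinization problem for min-plus automata.

\begin{theorem}[\cite{AAS1}]\label{thm:aas}
Given an automaton $\A$, it is decidable whether $\pi_\A$ is sequential.
\end{theorem}

We recall from~\cite{HMS} that the \emph{safety closure} of a property $\varPhi$ is
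$\varPhi^*(w)=\inf_{u\prec w}\sup_{w'}\varPhi(uw')$, where $u \prec w$ ranges over the finite prefixes of $w$.
We always have $\varPhi\le\varPhi^*$, and $\varPhi$ is \emph{safe} iff $\varPhi=\varPhi^*$.
Every property that is the infimum of values assigned to prefixes is safe.

\section{Exact Determinization}

We first pass from finite to infinite traces through a safety property.
We then go in the opposite direction, one component at a time.

\subsection{Bounded Lag as a Safety Property}

The \emph{lag} of a run on a finite trace $u$ is $\pi_\A(u)$ minus its weight.
A run with lag~$0$ is \emph{optimal}.
For an infinite run $\rho$, let $\varPsi(\rho)$ be the infimum of the negated lags of its prefixes.
Unlike the limit average, $\varPsi$ is safe.

\begin{lemma}\label{lem:lag}
Let $\D$ be deterministic.
If $\pi_\A$ and $\pi_\D$ are close, then $\pi_\A$ is sequential and $\varPhi_\A=\varPhi_\D$.
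\end{lemma}
\begin{proof}
Let the functions be $K$-close.
For each pair $(q,d)$ of states that $\A$ and $\D$ reach on a common trace, fix one such pair of runs.
Let $c$ bound the absolute weight differences of these finitely many pairs.
By extending the fixed runs, we see that every path of $\A$ from $q$ on a trace $v$ weighs at most $\pi_d(v)+K+c$, where $\pi_d$ refers to $\D$ started in $d$.

Take an optimal run on $uv$, and let $q$ and $d$ be the states of this run and of $\D$ after $u$.
The prefix of the run on $u$ weighs at least
\[
\pi_\D(uv)-K-(\pi_d(v)+K+c) \;=\; \pi_\D(u)-2K-c \;\ge\; \pi_\A(u)-3K-c .
\]
Put $K'=3K+c$, and call a finite run \emph{good} if all its prefixes have lag at most $K'$.
We have shown that optimal runs are good.

A deterministic automaton can store, for each state of $\A$, the least lag of a good run to that state, if there is one.
Only finitely many vectors occur, because the weights have a common denominator.
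On a letter $a$, the optimal runs on $ua$ extend good runs on $u$.
So the stored vector and $a$ determine both $\pi_\A(ua)-\pi_\A(u)$ and the next vector.
Hence $\pi_\A$ is sequential.

Now fix $w$.
If some prefix of $w$ has no run, both automata give $-\infty$.
Otherwise, no run of $\A$ ever exceeds the run of $\D$ by more than $K$, so $\varPhi_\A(w)\le\varPhi_\D(w)$.
The good runs on prefixes of $w$ form an infinite, finitely branching tree, which by K\"onig's lemma has an infinite branch $\rho$.
No prefix of $\rho$ refutes $\varPsi(\rho)\ge -K'$, so this bound holds.
Thus the weight of $\rho$ stays within $K+K'$ of the weight of $\D$, and the value of $\rho$ is $\varPhi_\D(w)$.
\qed\end{proof}

\subsection{A Characterization of Determinizability}

A determinizable automaton need not be sequential on finite traces.

\begin{example}\label{ex:transient}
Let $p$ and $q$ be initial.
State $p$ has only an $a$-loop of weight~$1$.
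State $q$ has an $a$-loop and a $b$-transition to a state $r$, which loops on both letters, all with weight~$0$.
Then $\varPhi_\A(a^\omega)=1$ and all other traces have value~$0$, so $\A$ is determinizable.
However, $\pi_\A(a^n)=n$ and $\pi_\A(a^nb)=0$, so $\pi_\A$ is not sequential.
\qed\end{example}

The large drop in this example can occur only once along a trace.
We show that such transient effects are the only difference between the two notions.

The \emph{subset graph} of $\A$ has the nonempty sets $\delta(I,u)$ as vertices, and an $a$-edge from $S$ to $\delta(S,a)$ whenever the latter is nonempty.
A \emph{component} is a strongly connected component of this graph.
For a vertex $S$ in a component $C$, let $\A\langle S\rangle$ be the product of $\A$ with $C$, started in the pairs $(q,S)$ with $q\in S$.
It agrees with $\pi_S$ and $\varPhi_S$ on the traces that label paths from $S$ inside $C$, and it gives $-\infty$ to all other traces.

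\begin{definition}[Cover]
Let $C$ be a component with at least one edge.
A \emph{cover} of $C$ is a finite, strongly connected, deterministic weighted graph $\E$ with a map $e\mapsto S_e\in C$ on its vertices, such that $e$ has an $a$-edge iff $\delta(S_e,a)\in C$, and the target $e'$ of that edge satisfies $S_{e'}=\delta(S_e,a)$.
We write $\E_e$ for the automaton $\E$ started in $e$.
The cover is \emph{exact} iff $\varPhi_{\E_e}(u^\omega)=\varPhi_{S_e}(u^\omega)$ for every vertex $e$ and every nonempty $u$ that labels a cycle at $e$.
\end{definition}

\begin{lemma}\label{lem:cover}
If $\E$ is an exact cover, then $\pi_{\A\langle S_e\rangle}$ and $\pi_{\E_e}$ are close for every vertex $e$.
\end{lemma}
\begin{proof}
Both functions are finite exactly on the traces $u$ that label paths from $e$.
Fix such a trace, and let $W$ bound the absolute weights of $\A$ and $\E$.

A path of $\A$ from $S_e$ on $u$, together with the path of $\E$, visits pairs $(q,e')$ with $q\in S_{e'}$.
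On a cycle of such pairs, the weight in $\A$ is at most the weight in $\E$, since otherwise repeating the cycle contradicts exactness at $e'$.
Removing cycles leaves at most $|Q||\E|$ steps.
Hence $\pi_{S_e}(u)\le\pi_{\E_e}(u)+2W|Q||\E|$.

For the other bound, choose $z$ with $|z|\le|\E|$ such that $uz$ labels a nonempty cycle at $e$.
A path of $\A$ from $S_e$ on $(uz)^\omega$ is in $S_e$ at the start of every period, so it gains at most $\pi_{S_e}(uz)$ per period.
Exactness gives $\pi_{\E_e}(uz)\le\pi_{S_e}(uz)$.
Hence $\pi_{\E_e}(u)\le\pi_{S_e}(u)+2W|\E|$.
\qed\end{proof}

\begin{theorem}\label{thm:main}
For every automaton $\A$, the following statements are equivalent.
\begin{enumerate}
\item $\A$ is determinizable.
\item Every component with at least one edge has an exact cover.
\item $\pi_{\A\langle S\rangle}$ is sequential for every vertex $S$ of the subset graph.
\end{enumerate}
\end{theorem}
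\begin{proof}
Assume (1), let $\D$ be equivalent to $\A$, and let $C$ be a component with an edge.
Consider the pairs $(d,S)$ with $S\in C$ that $\D$ and the subset graph reach on a common trace, with the product edges that stay in $C$.
Every path of the subset graph from $I$ into $C$ extends to an infinite path.
By K\"onig's lemma $\A$ has a run on its label, and therefore so does $\D$.
Thus the graph of pairs is nonempty, and every edge of $C$ that leaves $S$ is available at $(d,S)$.
A bottom strongly connected component $\E$ of this graph, with the weights of $\D$, is therefore a cover.
If $z$ leads to its vertex $e$ and $u$ labels a cycle at $e$, then by~\eqref{eq:basic}
\[
\varPhi_{\E_e}(u^\omega)=\varPhi_\D(zu^\omega)=\varPhi_\A(zu^\omega)=\varPhi_{S_e}(u^\omega).
\]
This proves (2).

Assume (2).
If the component of $S$ has no edge, (3) is trivial for $S$.
Otherwise, since the component is strongly connected, its exact cover has a vertex $e$ with $S_e=S$.
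Lemmas~\ref{lem:cover} and~\ref{lem:lag} give (3).

Assume (3), and choose deterministic automata $\D_S$ with $\pi_{\D_S}=\pi_{\A\langle S\rangle}$.
By Lemma~\ref{lem:lag}, we have $\varPhi_{\D_S}=\varPhi_{\A\langle S\rangle}$.
Let $\D$ follow the subset graph.
Whenever it enters a component at a vertex $S$, including at the start, it launches $\D_S$ and copies its weights.
Edges between components get weight~$0$.
If a trace has no infinite path in the subset graph, both $\A$ and $\D$ give $-\infty$.
Otherwise the trace is $uw$, where $u$ enters the last component at some $S$, and
$\varPhi_\D(uw)=\varPhi_{\D_S}(w)=\varPhi_S(w)=\varPhi_\A(uw)$.
\qed\end{proof}

Condition (3) does not mention $\ell$, and it consists of finitely many instances of Theorem~\ref{thm:aas}, each of at most exponential size.

\begin{corollary}\label{cor:decidable}
It is decidable whether a limit-average automaton is determinizable.
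The answer is the same for $\liminf$ and $\limsup$.
\end{corollary}

\section{Deciding Safety}

In this section, automata are total, as in~\cite{BHMS}.
Let $\tp(q)$ be the largest average weight of a cycle reachable from $q$, and let $\tp(S)=\max_{q\in S}\tp(q)$.
By~\eqref{eq:basic}, the ghost monitor's upper prediction after $u$ is
$\sup_w\varPhi_\A(uw)=\tp(\delta(I,u))$.
It never increases along the subset graph, so it is constant on each component.
The safety closure thus offers a cover of each component, and we only have to test whether it is exact.

To avoid building the subset graph, we relax its cycles.
For $p\in S\subseteq Q$, let
\[
L_{S,p}=\{u \mid \delta(S,u)\subseteq S \text{ and } p\in\delta(\{p\},u)\}.
\]

\begin{proposition}\label{prop:unsafe}
The property $\varPhi_\A$ is not safe iff there are a vertex $S$ of the subset graph and a state $p\in S$ with $\tp(p)=\tp(S)$ such that $\tp(S)|u|-\pi_S(u)$ is unbounded from above on $L_{S,p}$.
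\end{proposition}
\begin{proof}
Suppose that $S$ and $p$ exist, and put $\theta=\tp(S)$.
Choose $u\in L_{S,p}$ with $\pi_S(u)<\theta|u|$, and $z$ with $\delta(I,z)=S$.
Since $\delta(S,u)\subseteq S$, we have $\varPhi_\A(zu^\omega)\le\pi_S(u)/|u|<\theta$.
Since $p\in\delta(I,zu^j)$ for all $j$, we have $\varPhi^*_\A(zu^\omega)\ge\theta$.
So $\varPhi_\A$ is not safe.

Conversely, suppose that $\varPhi_\A(w)<\varPhi_\A^*(w)$.
The path of $w$ eventually stays in a component $C$, on which $\tp$ has the constant value $\theta=\varPhi^*_\A(w)$.
Give weight $\theta$ to every edge of $C$.
If this cover were exact, Lemmas~\ref{lem:cover} and~\ref{lem:lag} would give $\varPhi_\A(w)=\theta$.
Hence there are $S\in C$ and a nonempty $u$ with $\delta(S,u)=S$ and $\varPhi_S(u^\omega)<\theta$.

Every state of $S$ has a $u$-predecessor in $S$.
Starting from a state of $S$ with top value $\theta$, follow predecessors until some state $p$ repeats.
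Then $\tp(p)=\theta$, and $p\in\delta(\{p\},u^k)$ for some $k\ge1$.
All traces $u^{kj}$ lie in $L_{S,p}$, and $\theta|u^{kj}|-\pi_S(u^{kj})$ tends to infinity by~\eqref{eq:basic}.
\qed\end{proof}

A \emph{distance automaton} is a nondeterministic finite automaton with transition costs in $\{0,1\}$.
It is \emph{limited} if the least cost of an accepting run is bounded over all accepted words.
Limitedness is decidable in \PSpace~\cite{LP,Kirsten}.

\begin{theorem}\label{thm:safety}
Deciding whether $\varPhi_\A$ is safe is \PSpace-complete.
\end{theorem}
\begin{proof}
Hardness is shown in~\cite{BHMS}.
In polynomial space we can enumerate all pairs $(S,p)$ with $p\in S$ and $\tp(p)=\tp(S)$, and test whether $S$ is a vertex of the subset graph.
It remains to test the unboundedness in Proposition~\ref{prop:unsafe}.

Put $\theta=\tp(S)$ and keep only the states reachable from $S$.
For each state $q$, let $\eta(q)$ be the maximum, over finite paths from $q$, of the weight minus $\theta$ times the length.
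No cycle has average above $\theta$, so $\eta$ is finite and computable in polynomial time.
Give a transition from $q$ to $q'$ of weight $x$ the cost $\theta-x+\eta(q)-\eta(q')$, which is nonnegative.
By telescoping, the least total cost of a path from $S$ on $u$ is $\theta|u|-\pi_S(u)$ up to an additive constant.
Replacing every positive cost by~$1$ changes total costs by at most a constant factor.

We build a distance automaton whose letters are the transitions of $\A$.
For an input with label $u$, it has three branches.
The first accepts at cost~$0$ if the input is not a path from $p$ to $p$.
The second accepts at cost~$0$ if it can guess a path on $u$ from $S$ to a state outside $S$.
The third follows any path from $S$ on $u$ with the costs above, and accepts.
This automaton has polynomial size.
The inputs rejected by the first two branches have exactly the traces of $L_{S,p}$ as labels.
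So it is limited iff $\theta|u|-\pi_S(u)$ is bounded from above on $L_{S,p}$.
\qed\end{proof}

\section{The Hardness of Determinization}

It is convenient to describe automata as \emph{programs}.
A program has finitely many registers over $\mathbb{Z}\cup\{-\infty\}$, each initially $0$ or $-\infty$.
Every letter triggers a fixed sequence of simultaneous assignments of the form
$r\gets\max(r_1+c_1,\dots,r_j+c_j)$, where the empty maximum is $-\infty$.
Composing these assignments gives an automaton whose states are the registers.
The value of a register after $u$ is the largest weight of a run on $u$ that ends there.

A program may have an \emph{output}, given by an expression of the same form.
To \emph{restart} a program \emph{at level $m$} means to assign $m$ to the registers that are initially~$0$, and $-\infty$ to the others.
It then behaves as it does from the start, with all values shifted by $m$.
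Note that all updates are monotone.

\subsection{Capping the Lag}

The following functions will serve as prices for changing state.

\begin{definition}[Brake]
A \emph{brake} is a sequential function $g:\Sigma^*\to\mathbb{Z}$, given as the output of a program, for which there is $\kappa\in\mathbb{N}$ with $g(uv)\ge g(u)-\kappa$ for all $u,v$.
Its \emph{depth} is $-\min g$.
\end{definition}

Since $g(\varepsilon)=0$, the depth is at most $\kappa$.

\begin{example}\label{ex:base}
Let the only letter decrement a register $L$ and leave a register $R$ unchanged, both initially~$0$.
The output $\max(L,R-2)$ is $-\min(|v|,2)$, which is a brake of depth~$2$.
\qed\end{example}

\begin{lemma}\label{lem:trunc}
For every brake $g$ and every $K\in\mathbb{N}$, a deterministic finite automaton can keep $\min(g(v),K)$ in its state.
\end{lemma}
\begin{proof}
Run the deterministic automaton for $g$, and store $g(v)\in[-\kappa,K+\kappa]$ until it first exceeds $K+\kappa$.
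From then on, $g$ stays above $K$.
\qed\end{proof}

\begin{definition}[Capping]
Let $\B$ be a program over $\Gamma$ with $\pi_\B$ finite everywhere.
Let $\G$ be a program over a disjoint alphabet $\Sigma$, with finite output $g$ and $g(\varepsilon)=0$.
The program $\B^g$ has the registers of both.
A letter of $\Sigma$ updates $\G$ only.
A letter of $\Gamma$ performs three steps:
\begin{enumerate}
\item raise every register of $\B$ to at least the output of $\G$;
\item perform the update of $\B$;
\item restart $\G$ at the level of the largest register of $\B$.
\end{enumerate}
The output $h$ of $\B^g$ is the maximum of the registers of $\B$ and the output of $\G$.
\end{definition}

Let $\vec x$ be the current vector of registers of $\B$, and let $v\in\Sigma^*$ be the trace read since the last letter of $\Gamma$, or since the start.
Then $\G$ outputs $\max\vec x+g(v)$, and
\[
h=\max\vec x+\max(0,g(v)).
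\]
In terms of runs, $\B$ may jump to any state before each of its letters, for the price $-g(v)$.

\begin{lemma}\label{lem:cap}
If $g$ is a brake, then the output $h$ of $\B^g$ is sequential.
\end{lemma}
\begin{proof}
Let $\vec y=\vec x-\max\vec x$.
After step~1, register $r$ exceeds the previous output by
\[
\max(y_r,g(v))-\max(0,g(v)).
\]
This number lies in $[-\kappa,0]$ and depends only on $y_r$ and $\min(g(v),0)$.
Hence $\vec y$ ranges over a finite set.
Moreover, on a letter of $\Gamma$, the next $\vec y$ and the change of $h$ depend only on $\vec y$, on $\min(g(v),0)$, and on the letter.
On a letter of $\Sigma$, the output $h$ changes exactly as $g(v)-\min(g(v),0)$ does.
By Lemma~\ref{lem:trunc}, a deterministic automaton can produce all these changes.
\qed\end{proof}

\subsection{Brakes of Doubly Exponential Depth}

We square the depth in two stages.
The first produces a function that can stay at zero for $s^2$ ticks, but not forever.
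The second converts this duration into depth.

\begin{proposition}\label{prop:square}
From a brake $g$ of depth $s\ge1$, we can construct a brake of depth at least $s^2$ with five more registers and three more letters.
\end{proposition}
\begin{proof}
\emph{First stage.}
Let $\B$ have registers $T,U,V$, initially $0,-\infty,-\infty$, and two fresh letters.
The letter $a$ performs $U\gets U+1$.
The letter $b$ performs $U\gets-\infty$ and $V\gets V+1$.
Both then perform $T\gets\max(T,U,V)$.
Let $h$ be the output of $\B^g$, which is sequential by Lemma~\ref{lem:cap}.

The register $T$ is the largest register of $\B$ and never decreases, so $h\ge T\ge0$.
While letters of $\Sigma$ are read, $h$ drops by at most $\kappa$.
At the next $a$ or $b$, step~1 raises $T$ to the current value of $h$.
Hence $h(uu')\ge h(u)-\kappa$ for all $u,u'$, and $h$ is itself a brake.

Suppose that $h(u)=0$.
Then $T=0$ throughout $u$, so $U$ and $V$ never exceed~$0$, while step~1 raises them to at least $-\kappa$.
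Thus $u$ contains at most $\kappa$ letters $b$, and each factor without $b$ contains at most $\kappa$ letters $a$.
Writing $|u|_a$ for the number of letters $a$ and $J=\kappa(\kappa+1)$, we obtain
\begin{equation}\label{eq:short}
h(u)=0 \quad\text{implies}\quad |u|_a\le J .
\end{equation}
On the other hand, choose $v$ with $g(v)=-s$, and let $u^\star=((va)^s\,vb)^s$.
In each of the $s$ rounds, $U$ climbs from $-s$ to~$0$, and over all rounds $V$ does the same.
So $h(u^\star)=0$ and $|u^\star|_a=s^2$.

\emph{Second stage.}
Add registers $R$ and $L$, initially~$0$, and a fresh letter $\$$.
The letter $a$ now also decrements $L$.
The new output $g'$ is the maximum of $L$ and of the output of $\B^g$ minus~$1$.
If $g'$ has the current value $m'$, then $\$$ performs $R\gets\max(R,m')$, then $L\gets R$, and restarts $\B^g$ at level $m'$.

Let $m$ be the level of the last such restart, initially~$0$, and let $u$ be the trace read since then.
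The current output is
\begin{equation}\label{eq:out}
g'=\max\bigl(m+h(u)-1,\;R-|u|_a\bigr).
\end{equation}
We claim that $0\le R-m\le J$ and $g'\ge R-J$ at all times.
Assume the first bound.
If $h(u)\ge1$, then $g'\ge m\ge R-J$.
If $h(u)=0$, then $g'\ge R-J$ by~\eqref{eq:short}.
The next $\$$ therefore restores the first bound, which proves the claim.

Next, we bound the drops of $g'$.
Let $o$ be its value at some moment.
If $o\le R$, all later values are at least $o-J$, because $R$ never decreases.
Otherwise $o=m+h(u)-1$.
Then $g'$ stays at least $o-\kappa$ until the next $\$$, which raises $R$ to at least $o-\kappa$.
So all later values are at least $o-\kappa-J$.

To see that $g'$ is sequential, rewrite~\eqref{eq:out} as
\[
g'-m = h(u)-1+\max\bigl(0,\;(R-m)-|u|_a-h(u)+1\bigr).
\]
The last term depends only on $R-m$, on $\min(|u|_a,J+1)$, and on $\min(h(u),J+1)$.
These three numbers also determine the next value $\max(0,R-g')$ of $R-m$, which is~$0$ when $h(u)\ge J+1$.
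That next value is also the change of $g'$ caused by $\$$.
A finite automaton can keep the three numbers by Lemma~\ref{lem:trunc}.
Since $h$ is sequential and $g'(\varepsilon)=0$, the function $g'$ is sequential.

Finally, on repetitions of $u^\star\$$ we have $R=0$, and each repetition changes $m$ to $\max(m-1,-s^2)$.
Hence $g'\bigl((u^\star\$)^{s^2-1}u^\star\bigr)=-s^2$.
\qed\end{proof}

Starting from Example~\ref{ex:base}, we can apply the proposition $k$ times.
The construction does not use the numbers $s$, $\kappa$, or $J$, and each application changes the constants in the program by a bounded amount.

\begin{corollary}\label{cor:deep}
In time polynomial in $k$, we can construct a brake of depth at least $2^{2^k}$ with $5k+2$ registers and weights of absolute value $O(k)$.
\end{corollary}

\subsection{Checking Counter Machines}

A \emph{counter machine} $\M$ has three counters and finitely many instructions $(q,\mathit{op},q')$.
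The operation $\mathit{op}$ increments a counter, decrements a positive counter, or checks that a counter is zero.
The machine \emph{halts} if it can go from control state $q_0$ to control state $q_f$, starting and ending with all counters zero.
Halting is undecidable~\cite{Minsky}.
It is \ExpSpace-hard for machines that come with a unary number $n\ge1$ and whose counters never exceed $2^{2^n}$.
This follows from the simulation of Turing machines by three-counter machines~\cite{FMR}, as used in~\cite{Lipton}.

We define a program $\B_\M$ with registers $T$, $X_i^+$, $X_i^-$ for $i\in\{1,2,3\}$, and $Z_q$ for each control state $q$.
All are initially~$0$, except that $Z_q=-\infty$ for $q\ne q_0$.
Its letters act as follows.
\begin{itemize}
\item An instruction $(q,\mathit{op},q')$ that increments counter $i$ first adds $1$ to $X_i^+$ and $-1$ to $X_i^-$; a decrement does the opposite.
Every instruction then sets $T$ to the maximum of $T$, $Z_q$, all $Z_p+1$ with $p\ne q$, all $X_j^-$, and, if $\mathit{op}$ checks counter $i$ for zero, $X_i^+$.
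Finally it sets $Z_{q'}\gets T$ and all other $Z_p\gets-\infty$.
\item The letter $\#$ restarts $\B_\M$ at level $m-1$, where $m$ is the maximum of $T$, $Z_{q_f}$, all $Z_p+1$ with $p\ne q_f$, and all $X_j^{\pm}$.
\item The letter $\uparrow$ adds $1$ to every register.
\end{itemize}
As an automaton, $\B_\M$ is total and has weights in $\{-1,0,1\}$.
Let $\A_{\M,g}$ be $\B_\M^{\,g}$ together with one more register, which is initially~$0$ and never read or changed by the rest of the program.

\begin{lemma}\label{lem:check}
\begin{enumerate}
\item If $\M$ does not halt, then $T\ge0$ after every trace, both in $\B_\M$ and in $\B_\M^{\,g}$.
\item If $\M$ has a halting computation with counters at most $N$, and $g(v)\le-2N-1$ for some $v$, then $\A_{\M,g}$ is not approximable.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider $\B_\M$ after a start or restart at level $t$.
The letter $\uparrow$ only shifts all values upward, so we ignore it for the moment.
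As long as the instructions form a legal computation with counter values $n_i$, we have $T=t$ and $X_i^\pm=t\pm n_i$, and the only finite $Z_q$ is that of the current control state, with value $t$.
The first illegal instruction makes $T\ge t+1$, and instructions never decrease $T$.
So the next $\#$ restarts at level $t-1$ if the instructions formed a halting computation, and at level at least $t$ otherwise.
This proves (1) for $\B_\M$.
Capping only increases registers, so (1) holds for $\B_\M^{\,g}$ too.

For (2), let $e_1\cdots e_k$ be the halting computation, and put
\[
u_0=v e_1\,v e_2\cdots v e_k\,v\#
\qquad\text{and}\qquad
u_1=v{\uparrow}.
\]
We show by induction along traces in $\{u_0,u_1\}^*$ that $T$, the $X_i^\pm$, and the current $Z_q$ have their uncapped values, and that all other $Z_p$ are below $T$.
Indeed, the former registers then lie in $[T-N,T+N]$, so step~1 raises registers to at most $T-N-1$.
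It affects only the other $Z_p$, which still satisfy $Z_p+1\le T$ and hence do not influence the update.

Write $\A=\A_{\M,g}$.
After a concatenation $z$ of $i$ copies of $u_0$ and $j$ copies of $u_1$, the largest register of $\B_\M^{\,g}$ is $T=j-i$.
Hence $\pi_\A(z)=\max(0,j-i)$.
By~\eqref{eq:basic},
\[
\varPhi_\A(zu_0^\omega)=0,\qquad
\varPhi_\A(zu_1^\omega)=1/|u_1|,\qquad
\varPhi_\A\bigl((u_0^ju_1^j)^\omega\bigr)=0 \quad (j\ge1).
\]
Let $\D$ be deterministic, with $\varPhi_\D$ and $\varPhi_\A$ being $\varepsilon$-close.
From each state that $\D$ reaches on $\{u_0,u_1\}^*$, its runs on $u_0^\omega$ and $u_1^\omega$ are ultimately periodic.
So there is a constant $c$ such that, from all these states and for all $j$, it gains at least $-\varepsilon j|u_0|-c$ on $u_0^j$ and at least $j-\varepsilon j|u_1|-c$ on $u_1^j$.
Therefore
\[
\varepsilon\;\ge\;\varPhi_\D\bigl((u_0^ju_1^j)^\omega\bigr)\;\ge\;\frac{j-2c}{j\,|u_0u_1|}-\varepsilon .
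\]
Letting $j$ grow gives $\varepsilon\ge1/(2|u_0u_1|)$, so $\A$ is not approximable.
\qed\end{proof}

\begin{theorem}\label{thm:hard}
The following problems are \ExpSpace-hard, even with weights in unary:
\begin{enumerate}
\item whether a total limit-average automaton is determinizable;
\item whether a min-plus automaton on finite words is determinizable.
\end{enumerate}
\end{theorem}
\begin{proof}
Take a machine $\M$ with counters bounded by $N=2^{2^n}$.
Corollary~\ref{cor:deep} gives a brake $g$ of depth at least $N^2\ge2N+1$, in time polynomial in $n$.
Delete the registers of its program that have no path to a register in the output expression; this does not change $g$.
Each remaining register contributes to $g$ after a bounded number of letters, and $g$ changes by a bounded amount per letter because it is sequential.
Hence each of these registers exceeds $g$ by at most a constant.

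Let $\A=\A_{\M,g}$, and let $h$ be the output of $\B_\M^{\,g}$.
By the last observation, $\pi_\A$ is close to $\max(0,h)$.
If $\M$ does not halt, then $h\ge0$ by Lemma~\ref{lem:check}, and $h$ is sequential by Lemma~\ref{lem:cap}.
By Lemma~\ref{lem:lag}, the function $\pi_\A$ is sequential and $\A$ is determinizable.
If $\M$ halts, then $\A$ is not determinizable by Lemma~\ref{lem:check}, and so $\pi_\A$ is not sequential by Lemma~\ref{lem:lag}.
Since \ExpSpace{} is closed under complement, both problems are hard.

To make $\A$ total, direct all missing transitions to a sink whose loops have weight~$0$.
This preserves $\varPhi_\A$, which is already nonnegative.
\qed\end{proof}

\section{Approximate Determinization}

Finite-state approximate monitors exist for real-valued limit properties that are both approximately safe and approximately co-safe~\cite{HMS}.
One may hope for an effective criterion of this kind for limit-average automata.
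We show that there is none, by removing the bound on the price of a jump.

In this section, $\Sigma=\{\pause\}$ and $g(v)=-|v|$, computed by one register that is decremented on each letter.
This function is not a brake.
A run of $\B^g$ follows a path of $\B$ on the letters of $\Gamma$, and before each of them it may jump to any state by paying the length of the preceding pause.

\begin{proposition}\label{prop:approx}
Let $\B$ be total, with weights in $\{-1,0,1\}$.
For every $k\ge1$ there is a deterministic $\D$ with $\varPhi_\D-3/k\le\varPhi_{\B^g}\le\varPhi_\D$.
If $\pi_\B\ge0$, then $\D$ can be chosen with nonnegative weights.
\end{proposition}
\begin{proof}
Cut the input into blocks of length $k^2$.
For a block $u$, consider the paths on $u$ that start and end in states of $\B$, and that jump only across pauses, possibly empty, between two letters of $\Gamma$ in $u$.
Let $\varphi(u)$ be their largest weight.
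The automaton $\D$ reads a block and emits $\varphi(u)$ on its last letter.
If $\pi_\B\ge0$, then $\varphi\ge0$.

Every run of $\B^g$ gains at most $\varphi(u)$ on a block $u$, because dropping its payments for the pauses at the two ends gives a path as above.
Hence $\varPhi_{\B^g}\le\varPhi_\D$.

We claim that from every state of $\B$, some such path gains at least $\varphi(u)-3k$.
If $u$ has at most $k$ letters of $\Gamma$, then $\varphi(u)\le k$ and any path without jumps gains at least $-k$.
Otherwise, one of the $k$ pauses between the first $k+1$ letters of $\Gamma$ is shorter than $k$.
Follow any path of $\B$ up to this pause, losing at most $k$.
Then jump onto a path that attains $\varphi(u)$, paying less than $k$.
The skipped part of that path gains at most $k$, which proves the claim.
Concatenating these paths gives a run whose value is at least $\varPhi_\D-3k/k^2$.
\qed\end{proof}

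\begin{example}
The property \textsf{Pause} from the introduction is $\B^g$, where $a$ and $b$ increment one each of two registers that start at~$0$.
It is approximable by Proposition~\ref{prop:approx}.
Its subset graph has a single vertex.
If it were determinizable, Theorem~\ref{thm:main} and Lemma~\ref{lem:cover} would bound $\pi(u)+\pi(v)-\pi(uv)$ for all $u,v$, where $\pi=\pi_{\B^g}$.
But for $u=(a\pause^m)^m$ and $v=(b\pause^m)^m$, all three values equal~$m$.
\qed\end{example}

\begin{theorem}\label{thm:undec}
It is undecidable whether a total limit-average automaton is approximable.
\end{theorem}
\begin{proof}
Given a counter machine $\M$, let $\A=\A_{\M,g}$, made total as in Theorem~\ref{thm:hard}.
If $\M$ halts, then $\A$ is not approximable by Lemma~\ref{lem:check}, since $g$ is unbounded from below.
If $\M$ does not halt, then $\pi_{\B_\M}\ge0$ by the same lemma.
For each $k$, Proposition~\ref{prop:approx} gives a deterministic $\D$ with $\varPhi_\D\ge0$.
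Since $\varPhi_\A=\max(0,\varPhi_{\B_\M^{\,g}})$, we obtain $\varPhi_\D-3/k\le\varPhi_\A\le\varPhi_\D$.
So $\A$ is approximable iff $\M$ does not halt.
\qed\end{proof}

\section{Conclusion}

Within a component of the subset graph, a limit-average automaton can match a deterministic one only by keeping the lag of its optimal runs bounded.
This turns a question about limits into a question about safety.
It makes determinizability decidable, and, when the deterministic automaton is the safety closure, it yields a polynomial-space test.
Bounded lags can nevertheless be doubly exponential, which makes determinizability \ExpSpace-hard.
Slowly growing lags suffice for approximation, and they make approximability undecidable.

We do not determine the exact complexity of determinization.
For both limit-average and min-plus automata, it lies between \ExpSpace{} and a bound in the fast-growing hierarchy~\cite{AAS2}.
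By Theorem~\ref{thm:main}, an elementary algorithm for min-plus automata would also give one for limit-average automata.
A natural next step is to decide whether doubly exponential lags are the worst case.

\end{document}
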